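\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Par}[Th]{}

\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\gr}{gr}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}

\title{Invariant Berezin integration without transitivity,\\ and volumes of homogeneous supermanifolds}
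\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a Lie supergroup $\cG$ act on a supermanifold $\cX$. For transitive actions, Alldridge and Hilgert characterised the existence of invariant Berezinians. We extend their theorem to non-transitive actions, assuming only that a Koszul complex on the underlying manifold is exact in certain degrees. For proper actions we prove that this assumption is optimal, and in the analytic case we express it in terms of codimensions.

For actions which are transitive in the odd directions, we compute the invariant integral explicitly. This gives a necessary and sufficient condition for a compact quotient $\cG/\cH$ of an arbitrary Lie supergroup to have non-zero volume. If $\cG$ is compact, the volume is the Gaussian mean of the Pfaffian of $(\ad\gamma)^2$ on $\g_1/\h_1$, for $\gamma\in\h_1$, times the volume of $G/H$.
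\end{abstract}

\section{Introduction}

Let a Lie group $G$ act on a manifold $X$. There are two classical criteria for the existence of an invariant volume form. If $X=G/H$, then $H$ has to act trivially on the top exterior power of the tangent space. If the action is proper, then $X$ has to possess an invariant orientation.

The first criterion was generalised by Alldridge and Hilgert \cite[Theorem 4.13]{AH}: a homogeneous supermanifold $\cG/\cH$ has a non-zero invariant Berezinian exactly when $\cH$ acts trivially on $\Ber((\g/\h)^*)$. The second is proved by averaging over the group. This method is not available for supergroups, since already $U(1|1)$ has volume zero. Two questions therefore remain. How far does the theorem of \cite{AH} extend beyond transitive actions? And when can the invariant integral be normalised to have total volume one?

\medskip\noindent
We answer the first question in terms of the \emph{odd anchor} $\rho_x:\g_1\to(T_x\cX)_1$, which evaluates the odd fundamental vector fields at the points of $X$. We call $\rho$ \emph{regular} if its Koszul complex is exact in certain degrees (Definition~\ref{def:reg}). Surjective anchors are regular, and so are injective and generic ones; jumps of the rank and fixed points are allowed. An analytic anchor is regular if and only if it has maximal rank generically and its minors satisfy one codimension inequality (Proposition~\ref{prop:alg} and Corollary~\ref{cor:reg}).

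If $\rho$ is regular and surjective on a dense set, then restriction to $X$ is a bijection
\begin{equation}\label{eq:bij}
\Gamma(\cX,\Ber(\cX))^{\cG}\longrightarrow\Gamma(X,\Ber(\cX)|_X)^G
\end{equation}
(Theorem~\ref{th:ext}). Nothing is assumed about $\cG$ or about the action of $G$ on $X$. The theorem of \cite{AH} is the transitive case. For proper actions, we determine exactly which restrictions to $X$ guarantee a nowhere vanishing invariant Berezinian (Theorem~\ref{th:proper}). An invariant orientation of $\Ber(\cX)|_X$ is necessary, and it is sufficient if an equivariant form of regularity holds. Whenever the latter fails, there is a counterexample with the same anchor and one more even coordinate. In particular, the extension of the criterion to all proper actions is false.

Concerning the second question, we invert \eqref{eq:bij} by a closed formula when $\rho$ is surjective (Theorem~\ref{th:jac}). We deduce that for \emph{every} compact quotient $\cG/\cH$, an invariant integral has non-zero volume if and only if an explicit element $\kappa(\h_1)\in\bigwedge^{top}(\g_1/\h_1)^*$ is non-zero (Theorem~\ref{th:vol}). For compact $G$ we obtain (Theorem~\ref{th:pf} and Corollary~\ref{cor:pf})
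\begin{equation}\label{eq:pfintro}
\operatorname{vol}(\cG/\cH)=\operatorname{vol}(G/H)\cdot\mathbb E_{\gamma\in\h_1}\Pf\bigl((\ad\gamma)^2|_{\g_1/\h_1}\bigr),
\end{equation}
where $\mathbb E$ is the Gaussian mean for any $G$-invariant inner product on $\g_1$.

\medskip\noindent
For non-transitive actions, earlier work expresses the obstruction to invariance as a modular class on $\cX$. See \cite{ELW,LS} for a single homological vector field, and Bruce \cite{Br} for two supercharges. Our conditions involve the underlying manifold only. Explicit invariant integrals on supergroups are given in \cite{CZ,DP}, and Theorem~\ref{th:jac} extends the Jacobian formula of Duflo and Petracci \cite{DP} for $\cG/G$.

Volumes of classical families were computed by Voronov \cite{V}, Serganova and Sherman \cite{SS}, and Serganova and Vaintrob \cite{SV}. The strongest general result known to us is that of Serganova, Sherman and Vaintrob \cite{SSV}. It concerns compact forms of quasireductive supergroups, and states that the volume is non-zero if and only if $\cH$ contains a Sylow subgroup. Theorem~\ref{th:vol} needs neither compactness nor reductivity of $G$ and $H$; on the other hand, it provides a finite computation rather than a classification. The proof of \eqref{eq:pfintro} starts from the localisation argument of Schwarz and Zaboronsky \cite{SZ}. We average it over all odd vector fields, in the spirit of the Kac--Rice formula (\emph{cf.}~\cite{N}), so that no non-degeneracy of zero loci is required.

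\medskip\noindent
We use the following notation. Supermanifolds are real, Hausdorff and second countable. Throughout, $\cX=(X,\cO)$ has dimension $p|q$, and $\cG$ is a Lie supergroup with underlying Lie group $G$ and Lie superalgebra $\g=\g_0\oplus\g_1$. We set $n=\dim\g_1$. The ideal generated by the odd functions is $\cJ\subset\cO$, and $N\to X$ is the vector bundle with fibres $(T_x\cX)_1$. Vector bundles are identified with their sheaves of sections, so that $\cJ^k/\cJ^{k+1}=\bigwedge^kN^*$.

\section{The odd anchor}

\subsection{Reduced data of an action}

\begin{Par}
An action of $\cG$ on $\cX$ amounts to an action of $G$ on $\cX$ and a $G$-equivariant representation of $\g$ by vector fields which extends the derived representation of $\g_0$ \cite[Chapter 8]{CCF}. If $\cL$ is an equivariant line bundle, then $G$ and $\g$ act on its sections, subject to the Leibniz rule. A section is $\cG$-invariant if and only if it is fixed by $G$ and annihilated by $\g_1$.

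We shift parities so that line bundles have rank $1|0$, and write $L=\cL/\cJ\cL$. The image $s_0$ in $L$ of a section $s$ is its \emph{reduction}. For $\cL=\Ber(\cX)$, we have $L=\bigwedge^pT^*X\otimes\bigwedge^qN$. The action is called \emph{unimodular} if $\Ber(\cX)$ has an invariant section whose reduction vanishes nowhere. Passing to the even part, we may take this section to be even.
\end{Par}

\begin{Def}
A \emph{datum} $D=(G,X,N,V,\rho)$ consists of a Lie group $G$, a $G$-manifold $X$, a $G$-vector bundle $N\to X$, a finite-dimensional $G$-module $V$, and an equivariant bundle map $\rho:X\times V\to N$. Its pullback to $X\times\R$, with $G$ acting trivially on $\R$, is denoted by $D\times\R$.

The \emph{reduced datum} of an action has $V=\g_1$, and $\rho_x(\gamma)$ is the value of the vector field $\gamma$ at $x$. We call $\rho$ the \emph{odd anchor}.
\end{Def}

\begin{Def}\label{def:reg}
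Given a datum, let $K^{k,j}=\bigwedge^kN^*\otimes S^jV^*$. Regard its sections as polynomials on $V$, and define the $\mathcal C^\infty_X$-linear Koszul differential by contraction:
\[
d:K^{k,j}\to K^{k-1,j+1},\qquad(dz)(\gamma)=\iota_{\rho(\gamma)}z(\gamma).
\]
We call $\rho$ \emph{regular} if this complex of sheaves is exact at $K^{k,1}$ for all odd $k$. We call it \emph{$G$-regular} if, for all odd $k$, every $G$-invariant global cocycle in $K^{k,1}$ is a global coboundary.

By partitions of unity, regular anchors are $G$-regular, and the two notions agree if $G$ is trivial.
\end{Def}

\begin{Par}\label{par:filt}
The complex enters through the filtration $\cJ^k\cL$, whose quotients are $\gr^k\cL=\bigwedge^kN^*\otimes L$. This filtration is preserved by $G$ and $\g_0$. An element $\gamma\in\g_1$ lowers it by one, and induces the map $\iota_{\rho(\gamma)}\otimes1:\gr^k\cL\to\gr^{k-1}\cL$. Indeed, $\gamma$ sends even functions into $\cJ$ and an even local generator of $\cL$ into $\cJ\cL$, so that only its effect on the odd coordinates contributes. For a single vector field, this observation is standard (\emph{cf.}~\cite[Section 2]{SS}).
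\end{Par}

\subsection{Characterisation of regular anchors}

Let $R$ be a commutative $\mathbb Q$-algebra and $\rho:R^n\to R^q$ a matrix. The formula above defines a complex $K(\rho)$, namely the Koszul complex over $R[\gamma_1,\dots,\gamma_n]$ of the $q$ components of $\rho\gamma$. Denote its cohomology by $H^{k,j}(\rho)$. Let $I_j\subset R$ be the ideal of $j\times j$ minors, with $I_j=R$ for $j\le0$. The unit ideal has height $\infty$.

\begin{Lem}\label{lem:red}
Let $R$ be local, and let $\rho$ have rank $r$ over the residue field. In suitable bases, $\rho=1_r\oplus\rho'$, where the entries of $\rho'$ lie in the maximal ideal. Moreover, $H^{k,j}(\rho)\cong H^{k,j}(\rho')$.
\end{Lem}

\begin{proof}
The decomposition results from row and column operations. It gives $K(\rho)=K(1_r)\otimes_RK(\rho')$. The first factor is the Koszul complex of $r$ indeterminates, which is homotopy equivalent to $R$, placed in bidegree $(0,0)$.
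\end{proof}

\begin{Par}
We need three facts from commutative algebra. The rings are Noetherian.
\begin{enumerate}
\item[(F1)] Let $n\ge1$, $c=q-n$ and $1\le i\le c$. Then $K^{i,0}\to K^{i-1,1}\to\dots\to K^{0,i}$ is the right-hand end of a complex $\mathcal C^i(\rho)$ of non-zero finite free modules in homological degrees $c+1,\dots,0$. The entries of its differentials are universal polynomials, without constant term, in the entries of $\rho$. If $I_n$ is a proper ideal of grade at least $c+1$, then $\mathcal C^i(\rho)$ is exact in positive degrees. See \cite[\S A2.6]{E} or \cite[(2.16)]{BV}.
\item[(F2)] For a matrix of indeterminates, $I_j$ has grade $(q-j+1)(n-j+1)$ whenever $1\le j\le\min(n,q)$ \cite[(2.5)]{BV}.
\item[(F3)] Consider a finite module over a local ring and a sequence in the maximal ideal. If the first Koszul homology vanishes, then so does all higher Koszul homology \cite[Theorem 17.6]{E}.
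\end{enumerate}
\end{Par}

\begin{Prop}\label{prop:alg}
For a regular local ring $R\supset\mathbb Q$, the following are equivalent:
\begin{enumerate}
\item $H^{k,1}(\rho)=0$ for all $k\ge1$.
\item $H^{1,1}(\rho)=0$.
\item Either $n\ge q$, $I_q\ne0$ and $\hgt I_{q-1}\ge2$; or $n<q$ and $\hgt I_n\ge q-n+1$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $c=\max(q-n,0)$. For a prime $\mathfrak p$, we write $\rho'$ for the matrix which Lemma~\ref{lem:red} gives over $R_{\mathfrak p}$. Since $R$ is regular, grade equals height. Clearly, (1) implies (2).

Assume (2). If $\rho$ has rank $r$ over the fraction field, then $H^{1,1}$ has rank $(q-r)(n-r)$, by the lemma. Hence $r=\min(n,q)$. Next, suppose that $\mathfrak p$ has height one and that $\rho'$ has at least two rows and at least one column. Then $\rho'\ne0$, so $d$ is non-zero on $K^{2,0}(\rho')$, and the module $Z\subset K^{1,1}(\rho')$ of cocycles is non-zero. The quotient $K^{1,1}/Z$ embeds into $K^{0,2}$, so it is free over the discrete valuation ring $R_{\mathfrak p}$. Thus $Z$ is a direct summand, and $Z\not\subset\mathfrak pK^{1,1}$. As all coboundaries lie in $\mathfrak pK^{1,1}$, this contradicts (2). We have proved (3) for $c\le1$.

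Now let $c\ge2$ and $\mathfrak p\supset I_n$, so that $\rho'$ has at least one column. Take a matrix $T$ of indeterminates of the same size as $\rho'$, and localise $R_{\mathfrak p}[T]$ at $(\mathfrak p,T)$. Over this ring, $\mathcal C^2(T)$ resolves a module $M$, by (F1) and (F2). The entries of $T-\rho'$ form a regular sequence with quotient $R_{\mathfrak p}$. Therefore,
\[
H_i(\mathcal C^2(\rho'))=\operatorname{Tor}_i(M,R_{\mathfrak p})=H_i(T-\rho';M),
\]
the last term being Koszul homology. For $i=1$, this is $H^{1,1}(\rho')=0$. By (F3), $\mathcal C^2(\rho')$ is a minimal free resolution over $R_{\mathfrak p}$. Its length is $c+1$, so $\hgt\mathfrak p\ge c+1$. This proves (3).

Finally, assume (3). If $n<q$ and $I_n=R$, then (1) follows from the lemma, so we exclude this case. For $1\le k<c$, the vanishing of $H^{k,1}$ is (F1) with $i=k+1$. Let $k\ge\max(c,1)$. Over the fraction field, $H^{k+1,0}$ is the $(k+1)$-st exterior power of a space of dimension $c$, so it vanishes. Hence $d$ is injective on $K^{k+1,0}$, and $K^{k,1}/dK^{k+1,0}$ has projective dimension at most one. By the Auslander--Buchsbaum formula, its associated primes have height at most one. The same then holds for its submodule $H^{k,1}$.

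It remains to localise at a prime of height at most one. By (3), $\rho'$ has no columns, or no rows, or consists of one non-zero row. In the first two cases, $K^{k,1}(\rho')=0$. In the third, $K^{k,1}(\rho')=0$ for $k\ge2$, and $d$ is injective on $K^{1,1}(\rho')$, being multiplication by a non-zero linear form.
\end{proof}

\begin{Cor}\label{cor:reg}
If $\rho$ is real analytic in suitable local coordinates and frames, then it is regular if and only if Proposition~\ref{prop:alg}(3) holds in the ring of analytic germs at each point. A smooth anchor is regular in each of the following cases:
\begin{enumerate}
\item It is injective everywhere.
\item It has rank at least $q-1$ everywhere, and rank $q$ on a dense set.
\item As a section of $\operatorname{Hom}(V,N)$, it is transversal to the strata of constant rank.
\end{enumerate}
\end{Cor}

\begin{proof}
The smooth germs are faithfully flat over the analytic germs \cite[Chapter VI, Corollary 1.12]{Ma}, whence the first claim. For the others, apply Lemma~\ref{lem:red} to the smooth germs. Cases (1) and (2) follow as in the last paragraph of the preceding proof. In case (3), the entries of $\rho'$ are part of a coordinate system, so the first claim applies, by (F2).
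\end{proof}

\section{Invariant Berezinians}

\subsection{Extension from the underlying manifold}

\begin{Lem}\label{lem:uniq}
Let $\rho$ be surjective on a dense set. If a local section $t$ of $\cJ\cL$ satisfies $\g_1t\subset\cJ^k\cL$, then $t\in\cJ^{k+1}\cL$. In particular, a local section annihilated by $\g_1$ is determined by its reduction.
\end{Lem}

\begin{proof}
Suppose that $t\in\cJ^m\cL$, where $1\le m\le k$. By~\ref{par:filt}, its class in $\gr^m\cL$ is annihilated by all $\iota_{\rho(\gamma)}$. This class vanishes wherever $\rho$ is surjective, and hence everywhere. So $t\in\cJ^{m+1}\cL$, and we conclude by induction.
\end{proof}

\begin{Th}\label{th:ext}
Let $\cG$ act on $\cX$ with an odd anchor which is regular and surjective on a dense set. For any equivariant line bundle $\cL$, reduction is a bijection
\[
\Gamma(\cX,\cL)^{\cG}\longrightarrow\Gamma(X,L)^G.
\]
In particular, the action is unimodular if and only if $\bigwedge^pT^*X\otimes\bigwedge^qN$ is $G$-equivariantly trivial.
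\end{Th}

\begin{proof}
Injectivity is Lemma~\ref{lem:uniq}. Let $s_0\in\Gamma(X,L)^G$ and $x\in X$, and trivialise $L$ near $x$. We claim that for each odd $k$, there is an even germ $s$ at $x$ with reduction $s_0$ and $\g_1s\subset\cJ^k\cL$. For $k=1$, any even lift will do.

Given such an $s$, let $u\in\g_0$. The reduction of $us$ is $us_0=0$, and
\[
\gamma us=u\gamma s-[u,\gamma]s\in\cJ^k\cL\quad\text{for all }\gamma\in\g_1.
\]
By Lemma~\ref{lem:uniq}, $us\in\cJ^{k+1}\cL$. Let $z(\gamma)$ be the class of $\gamma s$ in $\gr^k\cL$, so that $z\in K^{k,1}$. Then $(dz)(\gamma)$ is the class of $\gamma\gamma s=\frac12[\gamma,\gamma]s$ in $\gr^{k-1}\cL$, which is zero. By regularity, $z=dy$ with $y\in K^{k+1,0}$. Lift $y$ to an even germ $\tilde y\in\cJ^{k+1}\cL$. Then $\gamma(s-\tilde y)$ lies in $\cJ^{k+1}\cL$, and since it is odd, it lies in $\cJ^{k+2}\cL$. The claim follows by induction.

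Taking $k>q$, we obtain local lifts of $s_0$ annihilated by $\g_1$. By Lemma~\ref{lem:uniq}, they glue to a global section $s$. For $g\in G$, the section $gs$ is also annihilated by $\g_1$ and reduces to $s_0$. Hence $gs=s$.
\end{proof}

\begin{Rem}
On $\cG/\cH$, the anchor is surjective, so the invariant Berezinians correspond to the $H$-fixed vectors of $\Ber((\g/\h)^*)$. Since $\h_1$ acts by zero on a module of total dimension one, this is the criterion of \cite{AH}.

For a non-transitive case, consider the vector fields $\partial_{\theta_1}+\theta_2x\partial_x$ and $\partial_{\theta_2}+\theta_1y\partial_y$ from \cite{Br}. By the theorem, they preserve a nowhere vanishing Berezinian if and only if $x\partial_x+y\partial_y$ preserves a volume form. This is so on the open quadrant, but not on $\R^2$, in agreement with the computations there.
\end{Rem}

\subsection{Proper actions}

\begin{Par}\label{par:av}
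Let $G$ act properly on $X$, and let $dg$ be a left Haar measure. There is a smooth cut-off function $\chi\ge0$: it satisfies $\int_G\chi(g^{-1}x)\,dg=1$, and its support meets the saturation of each compact set in a compact set. Lift $\chi$ to an even superfunction with the same support.

The operator $s\mapsto\int_Gg(\chi s)\,dg$ produces $G$-invariant sections of $\cL$, and it preserves parity and filtration. The induced operator on $\gr^k\cL$ fixes the invariant sections. Consequently, each $G$-invariant section of $\gr^k\cL$ lifts to a $G$-invariant section of $\cJ^k\cL$ of parity $k$. The analogous averaging operator on the Koszul complex commutes with $d$.
\end{Par}

If an action is unimodular, then $\bigwedge^pT^*X\otimes\bigwedge^qN$ has a $G$-invariant orientation. The next theorem says precisely when this necessary condition is sufficient.

\begin{Th}\label{th:proper}
Let $D=(G,X,N,V,\rho)$ be a datum such that $G$ acts properly on $X$ and $L=\bigwedge^pT^*X\otimes\bigwedge^qN$ has a $G$-invariant orientation. The following are equivalent:
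\begin{enumerate}
\item The anchor $\rho$ is $G$-regular.
\item Every Lie supergroup action with reduced datum $D$ or $D\times\R$ is unimodular.
\end{enumerate}
In particular, a proper action with regular odd anchor is unimodular if and only if $\Ber(\cX)|_X$ has a $G$-invariant orientation.
\end{Th}

\begin{proof}
Averaging a positive section of $L$, we obtain a nowhere vanishing $G$-invariant section $s_0$.

Assume (1), and consider an action with reduced datum $D$. By~\ref{par:av}, $s_0$ lifts to an even $G$-invariant section $s$ of $\cL=\Ber(\cX)$. Suppose that $\g_1s\subset\cJ^k\cL$ with $k$ odd, as is the case for $k=1$. Write the class of $\gamma s$ in $\gr^k\cL$ as $z(\gamma)\otimes s_0$. Then $z$ is $G$-invariant, and $dz=0$ because $\gamma\gamma s=\frac12[\gamma,\gamma]s=0$. So $z=dy$, and by averaging, we may take $y$ to be invariant. Subtract from $s$ an even invariant lift of $y\otimes s_0$. This replaces $k$ by $k+2$. After finitely many steps, $s$ is $\cG$-invariant.

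To cover $D\times\R$, we check that it is again $G$-regular. By (1) and averaging, $d$ maps the Fr\'echet space $\Gamma(X,K^{k+1,0})^G$ onto the Fr\'echet space of invariant cocycles in $K^{k,1}$. The functor $\mathcal C^\infty(\R,-)=\mathcal C^\infty(\R)\,\widehat\otimes\,-$ preserves surjections of Fr\'echet spaces \cite[Chapters 43, 44 and 50]{T}, which gives the claim.

Conversely, assume (2), and let $z$ be an invariant cocycle in $K^{k,1}$, with $k$ odd. Let $\cX$ be the product of the split supermanifold $(X,\bigwedge N^*)$ and a line with coordinate $t$. To $\gamma\in V$, assign the odd vector field
\[
Q_\gamma=\iota_{\rho(\gamma)}+z(\gamma)\,t\partial_t.
\]
This assignment is linear and $G$-equivariant, and $Q_\gamma^2=(dz)(\gamma)\,t\partial_t=0$. It therefore defines an action of the Lie supergroup with underlying group $G$, odd part $\g_1=V$ and $[V,V]=0$. The reduced datum is $D\times\R$.

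Let $\nu$ be the Berezinian with reduction $s_0\,dt$ whose coefficient in bundle coordinates does not depend on the odd variables. With respect to $\nu$, the divergence of $\iota_{\rho(\gamma)}$ vanishes, so that of $Q_\gamma$ is $z(\gamma)$. By (2), there is an invariant Berezinian $f\nu$ with $f$ even and invertible. Then $Q_\gamma\log|f|=-z(\gamma)$. Set $t=0$, and let $y$ be the component of $-\log|f|$ in $\bigwedge^{k+1}N^*$. We obtain $dy=z$, which proves (1).
\end{proof}

\begin{Rem}
The simplest instance of the last construction with a generically bijective anchor is the action of $\R^{0|2}$ on $\R^{2|2}$ by
\[
x\partial_{\theta_1}+\theta_2\,t\partial_t\quad\text{and}\quad x\partial_{\theta_2}-\theta_1\,t\partial_t.
\]
Here $G$ is trivial, and the action is free for $x\ne0$. It is not unimodular, because all coboundaries vanish at $x=0$, whereas $z(\gamma)=\gamma_1\theta_2-\gamma_2\theta_1$ does not.

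An individual action whose anchor is not $G$-regular may still be unimodular, but no local criterion can decide this in general. Indeed, let $\R^{0|1}$ act on $\Pi T\mathcal F$ by the leafwise differential of a foliation $\mathcal F$. This action is unimodular over each foliation chart. Globally, it is unimodular only if $\mathcal F$ has an invariant transverse volume form (\emph{cf.}~\cite{ELW}).
\end{Rem}

\section{Volumes}

In this section, $\rho$ is surjective everywhere. Transitivity in the odd directions, in this sense, is familiar from Onishchik's work on complex supermanifolds.

To dispense with orientations, we integrate \emph{Berezinian densities}, \emph{i.e.}~sections of $\Ber(\cX)$ twisted by the orientation sheaf of $X$. Theorem~\ref{th:ext} applies to them. If $\mu$ is such a density and $h\in\cJ^q=\bigwedge^qN^*$, then $h\mu$ depends only on $h$ and $\mu_0$. It corresponds to an ordinary density $h\mu_0$ on $X$, in such a way that $\int_{\cX}h\mu=\int_Xh\mu_0$ for compactly supported $h$.

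Fix an inner product on $\g_1$. We write $\fk_x=\ker\rho_x$ and $E_x=\fk_x^\perp$, and denote by $P_x$ the orthogonal projection onto $E_x$.

\subsection{The invariant integral in exponential coordinates}

\begin{Par}\label{par:jac}
Let $\fk\subset\g_1$ be a subspace of codimension $q$, and $P$ the orthogonal projection onto $\fk^\perp$. Let $\xi=\sum\xi_ia_i$ be the generic point of $\fk^\perp$, where $(a_i)$ is a basis and the $\xi_i$ are the dual odd coordinates. Set $\alpha=\ad\xi$. We use the even rules \cite{DM}, so elements of $\g_1$ carry odd coefficients and elements of $\g_0$ even ones. For $u\in\g_0$, let $u^\top$ be the transpose of $\ad u|_{\g_1}$. Define
\[
B\gamma=(1-P)\Bigl(\frac{\alpha}{\sinh\alpha}\,\gamma+\bigl(\tanh(\alpha/2)\gamma\bigr)^{\!\top}\xi\Bigr)\quad\text{for }\gamma\in\fk.
\]
All series terminate. The matrix of $B$ has even entries, and it is the identity at $\xi=0$. Put
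\[
\Jac_{\fk}=\frac{\det_{\g_1}(\alpha/\sinh\alpha)}{\det_{\fk}B}\in\textstyle\bigwedge(\fk^\perp)^*,
\]
and let $\kappa(\fk)\in\bigwedge^q(\g_1/\fk)^*$ be its component of degree $q$. This construction is equivariant under the automorphisms of $\g$ which are isometric on $\g_1$.

If the inner product is $G$-invariant, then $u^\top\xi=\alpha u$, and $B$ simplifies to $(1-P)\,\alpha\coth\alpha$.
\end{Par}

\begin{Th}\label{th:jac}
Let $\cE$ be the split supermanifold over $X$ with odd fibres $E_x$. Then $\Phi(x,\xi)=\exp(\xi)\cdot x$ is an isomorphism $\cE\to\cX$. For any $\cG$-invariant Berezinian density $\mu$ and any compactly supported superfunction $f$,
\[
\int_{\cX}f\mu=\int_X\bigl[\Jac_{\fk_x}\cdot\,\Phi^*f\bigr]_q\,\mu_0.
\]
Here, $[\,\cdot\,]_q$ is the component of degree $q$, and $E$ is identified with $N$ by the tangent map of $\Phi$. In particular, if $X$ is compact, then $\int_{\cX}\mu=\int_X\kappa(\fk_x)\,\mu_0$.
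\end{Th}

\begin{proof}
The morphism $\Phi$ is the identity on $X$ and is bijective on tangent spaces, so it is an isomorphism. Let $\bar\mu$ be the Berezinian density on $\cE$ which reduces to $\mu_0$ and is constant along the fibres. We have to show that $\Phi^*\mu=\Jac_{\fk_x}\bar\mu$. We compute at the generic point $(x,\xi)$ of $\cE$; thus tangent spaces are understood as pullbacks of tangent bundles to $\cE$. For $u\in\g_0$, let $u.x\in T_xX$ be the velocity of $\exp(tu)x$ at $t=0$.

The formula for $\Phi$ makes sense on all of $X\times\g_1$. The left trivialised derivative of $\exp$ is
\[
\frac{1-e^{-\alpha}}{\alpha}=\bigl(1-\tanh(\alpha/2)\bigr)\frac{\sinh\alpha}{\alpha}.
\]
Hence $T\Phi$, followed by translation by $\exp(-\xi)$, is the composite of the projection onto $T_x\cX=T_xX\oplus\g_1/\fk_x$ with the following automorphism of $T_xX\oplus\g_1$:
\[
\Psi(w,v)=\bigl(w-(\tanh(\alpha/2)v').x,\ v'\bigr),\qquad v'=\frac{\sinh\alpha}{\alpha}\,v.
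\]
It is block triangular, and $\Ber\Psi=\det_{\g_1}(\alpha/\sinh\alpha)$.

The subsupermanifold $\cE\subset X\times\g_1$ is given by $P_x\xi=\xi$. Differentiating this equation, we see that
\[
\Xi(w,v)=\bigl(w,\ v+(\partial_wP)\xi\bigr)
\]
maps $T_xX\oplus E_x$ onto $T_{(x,\xi)}\cE$. It is the identity on the vertical subspace and on the quotient by it, so it pulls $\bar\mu$ back to $\mu_0(x)$. As an automorphism of $T_xX\oplus\g_1$, it has Berezinian one.

Write $M=\Psi\Xi$ in block form for the decomposition $(T_xX\oplus E_x)\oplus\fk_x$. By invariance, translation by $\exp(\xi)$ pulls $\mu$ back to $\mu_0(x)$. Therefore $\Phi^*\mu=\Ber(M_{11})\,\bar\mu$. Now $(M^{-1})_{22}$ is the inverse of the Schur complement of $M_{11}$, and $\fk_x$ is purely odd. Thus
\[
\Ber(M_{11})=\Ber(M)\big/\det\nolimits_{\fk_x}(M^{-1})_{22}.
\]
For $\gamma\in\fk_x$ and $u=\tanh(\alpha/2)\gamma$, we have
\[
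M^{-1}(0,\gamma)=\Bigl(u.x,\ \frac{\alpha}{\sinh\alpha}\gamma-(\partial_{u.x}P)\xi\Bigr).
\]
Finally, $\fk_{gx}=\Ad(g)\fk_x$ implies $E_{\exp(tu)x}=e^{-tu^\top}E_x$. Differentiation gives $(\partial_{u.x}P)\xi=-(1-P_x)u^\top\xi$. Hence $(M^{-1})_{22}=B$, as required.
\end{proof}

\subsection{Compact quotients of arbitrary Lie supergroups}

Let $\cH\subset\cG$ be a closed subsupergroup such that $X=G/H$ is compact. Let $G^\circ$ be the identity component of $G$, and $\mathbf A$ the Zariski closure of $\Ad(G^\circ)$ in the real algebraic group $\operatorname{Aut}(\g)$. Let $A=\mathbf A(\R)^\circ$, and choose a maximal compact subgroup $C\subset A$.

\begin{Lem}\label{lem:orbit}
In the Grassmannian of $\g_1$, the orbits of $\h_1$ under $\Ad(G^\circ)$ and under $C$ coincide.
\end{Lem}

\begin{proof}
Let $\mathbf S\subset\mathbf A$ be the stabiliser of $\h_1$, and let $\pi$ be the quotient map of $\mathbf A$ onto the linear algebraic group $\mathbf A/[\mathbf A,\mathbf A]\mathbf S$. The group $\pi(\Ad G^\circ)$ is a continuous image of $G^\circ/(G^\circ\cap H)$, so it is compact. Compact linear groups are real algebraic \cite[Chapter 3, \S4]{OV}. By Zariski density, $\pi(\mathbf A(\R))=\pi(\Ad G^\circ)$. On the level of Lie algebras, this gives $\mathfrak a=\ad\g_0+[\mathfrak a,\mathfrak a]+\mathfrak s$.

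A linear Lie algebra has the same derived algebra as its algebraic hull \cite[Chapter 3, \S3]{OV}. Hence $\mathfrak a=\ad\g_0+\mathfrak s$. Thus the compact orbit $\Ad(G^\circ)\h_1$ is open in the connected orbit $A\h_1$, and the two are equal.

The stabiliser of $\h_1$ in $A$ has finitely many components. By Montgomery's theorem \cite{Mo}, if a connected Lie group acts transitively on a compact manifold with such stabilisers, then its maximal compact subgroups act transitively too.
\end{proof}

\begin{Th}\label{th:vol}
Let $\cG$ be any Lie supergroup and $\cH$ a closed subsupergroup such that $G/H$ is compact. Define $\kappa$ by means of any $C$-invariant inner product on $\g_1$. The following are equivalent:
\begin{enumerate}
\item $\cG/\cH$ has an invariant Berezinian density of total volume one.
\item $\lvert\det\Ad_{\g_0/\h_0}\rvert=\det\Ad_{\g_1/\h_1}$ on $H$, and $\kappa(\h_1)\ne0$.
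\end{enumerate}
In particular, whether a non-zero invariant density has volume zero depends only on $\g$ and the subspace $\h_1$.
\end{Th}

\begin{proof}
By Theorem~\ref{th:ext}, the equation in (2) holds if and only if there is a non-zero invariant Berezinian density $\mu$. In this case, $\mu_0$ vanishes nowhere. The finitely many components of $X$ are permuted transitively by $G$, so they have the same volume. By Theorem~\ref{th:jac}, that of the component $X^\circ$ of the base point is $\int_{X^\circ}\kappa(\fk_x)\mu_0$.

By Lemma~\ref{lem:orbit}, each $\fk_x$ with $x\in X^\circ$ is conjugate to $\h_1$ under $C$. So the integrand vanishes identically if $\kappa(\h_1)=0$, and it vanishes nowhere otherwise. A nowhere vanishing real density on a connected manifold has constant sign, and hence non-zero integral.
\end{proof}

\begin{Rem}
The conditions may hold although $G/H$ has no invariant measure. Consider the supersphere $S^{2|2}$ under the identity component of its conformal supergroup $\mathrm{OSp}(3,1|2)$. The isotropy group acts on $\R^{2|2}$ by dilations and by $\mathrm{SO}(2)\times\mathrm{SL}(2,\R)$, so there is an invariant Berezinian density. It is invariant under the isometries, hence proportional to the Riemannian density, whose volume is non-zero \cite{V}. Yet no non-zero finite measure on $S^2$ is invariant under the M\"obius group.
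\end{Rem}

\subsection{A Pfaffian formula for compact supergroups}

\begin{Par}
Let $G$ be compact, and take the inner product on $\g_1$ to be $G$-invariant. For $\gamma\in\g_1$, the operator $\Omega_\gamma=(\ad\gamma)^2=\frac12\ad[\gamma,\gamma]$ on $\g_1$ is then skew-symmetric. Choose an orthonormal basis $a_1,\dots,a_q$ of $E_x$, and let $\theta_1,\dots,\theta_q\in N_x^*$ be dual to the $\rho_x(a_i)$. Define
\[
e(x)=\mathbb E_{\gamma\in\fk_x}\Pf\bigl(\langle\Omega_\gamma a_i,a_j\rangle\bigr)_{ij}\cdot\theta_1\cdots\theta_q\in\textstyle\bigwedge^qN_x^*.
\]
Here, $\mathbb E$ is the mean for the standard Gaussian measure, and Pfaffians of odd order are zero. The element $e(x)$ does not depend on the basis.
\end{Par}

\begin{Th}\label{th:pf}
Let $G$ be compact, and let $\cG$ act on $\cX$ with surjective odd anchor. For each compactly supported $\cG$-invariant Berezinian density $\mu$,
\[
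\int_{\cX}\mu=\int_Xe\,\mu_0.
\]
\end{Th}

The proof rests on a local computation. For $b\in\g_1$, the functional $\langle P_x\,\cdot\,,b\rangle$ vanishes on $\fk_x$, so it defines a section of $N^*=\cJ/\cJ^2$. Lifting these sections and averaging over $G$, we obtain odd functions $\sigma_b$, linear in $b$, such that
\begin{equation}\label{eq:sigma}
(a\sigma_b)(x)=\langle P_xa,b\rangle\quad\text{and}\quad u\sigma_b=\sigma_{[u,b]}\qquad(a,b\in\g_1,\ u\in\g_0).
\end{equation}
Set $f_\gamma=\gamma\sigma_\gamma$. This is an even function with reduction $x\mapsto|P_x\gamma|^2$.

\begin{Lem}\label{lem:hess}
We have $\gamma f_\gamma=0$ for all $\gamma\in\g_1$. If $\gamma\in\fk_x$, then in any chart, the part of $f_\gamma$ which is quadratic in the odd coordinates takes at $x$ the value $-\sum_{i,j}\langle\Omega_\gamma a_i,a_j\rangle\,\theta_i\theta_j$.
\end{Lem}

\begin{proof}
By \eqref{eq:sigma} and the Jacobi identity, $\gamma f_\gamma=\frac12\sigma_{[[\gamma,\gamma],\gamma]}=0$.

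Let $\gamma\in\fk_x$ and $a,b\in E_x$. Apply the operator identity
\[
ab\gamma=a[b,\gamma]-b[a,\gamma]-[[a,\gamma],b]+\gamma ab
\]
to $\sigma_\gamma$, and evaluate at $x$. The third term gives zero because $P_x\gamma=0$, and the fourth because the vector field $\gamma$ vanishes at $x$. Since $[[a,\gamma],\gamma]=-\Omega_\gamma a$, we find
\[
(abf_\gamma)(x)=-\langle a,\Omega_\gamma b\rangle+\langle b,\Omega_\gamma a\rangle=2\langle\Omega_\gamma a,b\rangle.
\]
Write the quadratic part at $x$ as $\frac12\sum c_{ij}\theta_i\theta_j$, with $(c_{ij})$ skew. The reduction of $f_\gamma$ has a minimum at $x$, so its first derivatives vanish there. Hence $c_{ij}=(a_ja_if_\gamma)(x)=-2\langle\Omega_\gamma a_i,a_j\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pf}]
Let $t>0$ and $\phi(y)=(e^{-ty/2}-1)/y$. Since $\gamma f_\gamma=0$, we have $e^{-tf_\gamma/2}-1=\gamma(\sigma_\gamma\phi(f_\gamma))$. As $\mu$ is invariant, it follows that $\int\mu=\int e^{-tf_\gamma/2}\mu$.

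Write $f_\gamma=\langle\gamma,S\gamma\rangle$, where $S$ is a symmetric matrix of even functions with reduction $P$. Taking the Gaussian mean over $\gamma\in\g_1$, we obtain
\begin{equation}\label{eq:det}
\int_{\cX}\mu=\int_{\cX}\det(1+tS)^{-1/2}\,\mu\quad\text{for all }t>0.
\end{equation}
The integrals may be interchanged because, in each chart, the coefficients of $e^{-tf_\gamma/2}$ grow at most polynomially in $\gamma$.

We now let $t\to\infty$. In a chart, choose an orthonormal frame adapted to $\g_1=E_x\oplus\fk_x$ and depending only on the even coordinates. In this frame,
\[
S=\begin{pmatrix}1+S_1&S_2\\ S_2^\top&S_3\end{pmatrix},
\]
where the $S_i$ have entries in $\cJ^2$. Set $W_t=1+t^{-1}+S_1$ and $T_t=S_3-S_2^\top W_t^{-1}S_2$. Then
\[
\det(1+tS)^{-1/2}=t^{-q/2}\det(W_t)^{-1/2}\sum_{0\le j\le q/2}t^jc_j(T_t),
\]
where $c_j(T)$ is the homogeneous part of degree $j$ of $\det(1+T)^{-1/2}$. The sum terminates as indicated, since $c_j(T_t)\in\cJ^{2j}$.

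As $t\to\infty$, the matrices $W_t$ and $T_t$ converge, to limits congruent to $1$ modulo $\cJ^2$ and to $S_3$ modulo $\cJ^4$, respectively. Hence the coefficients of $\det(1+tS)^{-1/2}$ converge locally uniformly. The limit is zero if $q$ is odd. If $q=2m$, then its value at $x$ is
\[
c_m(S_3)=\mathbb E_{\gamma\in\fk_x}\frac1{m!}\Bigl(-\frac12\langle\gamma,S_3\gamma\rangle\Bigr)^m
=\mathbb E_{\gamma\in\fk_x}\frac1{m!}\Bigl(\frac12\sum_{i,j}\langle\Omega_\gamma a_i,a_j\rangle\theta_i\theta_j\Bigr)^m=e(x),
\]
by Lemma~\ref{lem:hess}. Using a finite partition of unity on the support of $\mu$, we may pass to the limit in \eqref{eq:det}.
\end{proof}

\begin{Cor}\label{cor:pf}
Let $G$ be compact, and let $\mu\ne0$ be an invariant Berezinian density on $\cG/\cH$. Fix an orthonormal basis $(a_i)$ of $\h_1^\perp$. Let $\operatorname{vol}(G/H)$ be the integral of the invariant density whose value at the base point is $\theta_1\cdots\theta_q\,\mu_0$. The volume of $\cG/\cH$ vanishes if $q$ is odd. For $q=2m$, it equals
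\[
\operatorname{vol}(G/H)\cdot\mathbb E_{\gamma\in\h_1}\Pf\bigl(\langle\Omega_\gamma a_i,a_j\rangle\bigr)
=\frac{\operatorname{vol}(G/H)}{2^mm!}\,\Delta^m\Pf\bigl(\langle\Omega_\gamma a_i,a_j\rangle\bigr),
\]
where $\Delta$ is the Laplacian in the variable $\gamma\in\h_1$.
\end{Cor}

\begin{proof}
The density $e\mu_0$ is $G$-invariant, and the Pfaffian is a homogeneous polynomial of degree $2m$ in $\gamma$.
\end{proof}

\begin{Rem}
For $\mathbb{CP}^{l|r}=U(l+1|r)/(U(1)\times U(l|r))$, the space $\h_1$ consists of the complex $l\times r$ matrices, and the Pfaffian is $\pm\det(\gamma^*\gamma)$. By the Cauchy--Binet formula, the mean of this determinant is $2^rl(l-1)\cdots(l-r+1)$. With $\operatorname{vol}(\mathbb{CP}^l)=\pi^l/l!$, we recover the value $2^r\pi^l/\Gamma(l-r+1)$ given in \cite{V}.

The compactness of $G$ cannot be omitted from Theorem~\ref{th:pf}. For $\cG/G$ with $\g=\mathfrak{osp}(1|2)$, we have $\h_1=0$, so the Pfaffian vanishes. However, $\kappa(0)=-\frac16\operatorname{tr}_{\g_1}\alpha^2$ is a non-zero multiple of the Killing form on $\g_1$, so the volume is non-zero by Theorem~\ref{th:vol}.
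\end{Rem}

\end{document}
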